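\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BTFA}{\textup{\textsf{BTFA}}}
\newcommand{\RCA}{\textup{\textsf{RCA}}}
\newcommand{\WKL}{\textup{\textsf{WKL}}}
\newcommand{\PWKL}{\Pi_1^b\text{-}\WKL}
\newcommand{\UC}{\textup{\textsf{UC}}}
\newcommand{\EXP}{\textup{\textsf{exp}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\Nt}{\mathbb{N}_1}
\newcommand{\D}{\mathbb{D}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title[Approximation and compactness in feasible RM]{Approximation and Compactness in Feasible Reverse Mathematics}
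\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the usual base theory of Reverse Mathematics, the Weierstrass approximation theorem, the Heine-Borel theorem, and the uniform continuity theorem are all equivalent to weak K\"onig's lemma. We classify them over Ferreira's base theory $\BTFA$, whose provably total functions are those computable in polynomial time. Fernandes and Ferreira placed the uniform continuity theorem between weak K\"onig's lemma for sets and weak K\"onig's lemma for $\Pi_1^b$-formulas. We close this gap: the theorem is equivalent to the former and strictly weaker than the latter. We also prove the conjecture of Fernandes, Ferreira, and Ferreira that the approximation theorem is equivalent to the totality of exponentiation. As a result, the three theorems form a strict chain over $\BTFA$. The main proof uses a case distinction resembling one in Sanders's study of Bernstein polynomials in higher-order arithmetic.
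\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Aim and motivation}
Reverse Mathematics (RM) classifies theorems by the axioms to which they are equivalent over a weak base theory. Over the standard base theory $\RCA_0$, each of the following is equivalent to weak K\"onig's lemma (\cite[IV.1--IV.2]{simpson}).
\begin{itemize}
\item The Weierstrass approximation theorem for continuous functions on $[0,1]$.
\item The Heine-Borel theorem for $[0,1]$.
\item The uniform continuity theorem $\UC$: continuous functions on $[0,1]$ are uniformly continuous.
\end{itemize}
Sanders (\cite{sanders}) shows that the classification of the first item survives in a richer language, even for many discontinuous functions.

\smallskip

In this paper, we weaken the base theory instead. \emph{Feasible analysis} replaces $\RCA_0$ by Ferreira's system $\BTFA$ (\cite{fer,ground}), which corresponds to polynomial time and does not prove the totality of exponentiation, denoted $\EXP$. In this setting, a tree defined by a bounded formula need not exist as a set. One must therefore distinguish $\WKL$, for trees that are sets, from $\PWKL$, for trees defined by $\Pi_1^b$-formulas. We address two problems from this area.

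\smallskip

First of all, Fernandes and Ferreira prove in \cite{basic} that the Heine-Borel theorem is equivalent to $\PWKL$ over $\BTFA$. For uniform continuity they obtain only
\begin{equation}\label{gap}
\PWKL\ \rightarrow\ \UC\ \rightarrow\ \WKL.
\end{equation}
To the best of our knowledge, neither implication has since been reversed or shown to be strict. Secondly, Fernandes, Ferreira, and Ferreira conjecture in \cite{survey} that the Weierstrass approximation theorem is equivalent to $\EXP$. We settle both problems.

\begin{thm}\label{main}~
\begin{enumerate}
\item Over $\BTFA$, the theorem $\UC$ is equivalent to $\WKL$. Moreover, $\WKL$ provides a modulus of uniform continuity.
\item Over $\BTFA$, the approximation theorem for uniformly continuous functions is equivalent to $\EXP$, and so is its instance for the function $|x-\frac12|$. For all continuous functions, it is equivalent to $\WKL+\EXP$.
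\item The system $\BTFA+\WKL$ does not prove $\PWKL$.
\end{enumerate}
\end{thm}
\noindent
Item (c) needs no assumption from complexity theory. It shows that $\UC$ cannot be derived from $\WKL$ in the textbook way, namely via the Heine-Borel theorem.

\smallskip

Our method has a parallel in \cite{sanders}, where approximation theorems are derived from weak K\"onig's lemma by the case distinction $(\exists^2)\vee\neg(\exists^2)$. If Kleene's quantifier $\exists^2$ exists, the usual proof goes through. If it does not, its absence is itself a strong hypothesis, as all real functions are then continuous. We use $\EXP\vee\neg\EXP$ in the same way. Given $\EXP$, the usual compactness argument is available. Given $\neg\EXP$, there are so few orders of magnitude that one path can list a potential counterexample to uniform continuity for each of them, and bounded collection then refutes these all at once. Following \cite{sanders}, we also use Bernstein polynomials for the positive part of item (b). We use a function built from a height function for the reversal in item (a). Other sources are credited where they are used.

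\smallskip

Finally, Section \ref{prelim} contains the preliminaries, and items (a), (b), and (c) of Theorem \ref{main} are proved in Sections \ref{swkl}, \ref{sexp}, and \ref{ssep} respectively.

\subsection{Preliminaries and definitions}\label{prelim}

\subsubsection{The base theory}
The objects of $\BTFA$ are binary words and sets of words. We write $|u|$ for the length of $u$, and $u\subseteq v$ if $u$ is an initial segment of $v$. The words $1^n$ are the \emph{tally numbers}; they form $\Nt$ and are identified with lengths. Words also code integers and rationals in binary, as well as lists of tally length. The dyadic rationals are denoted by $\D$.

\smallskip

A formula is \emph{bounded} if each quantifier ranges over the words no longer than some term. A $\Sigma_1^b$-formula consists of one bounded existential quantifier followed by a matrix whose quantifiers range over subwords of terms. Such a matrix is decidable in polynomial time, with the set parameters as oracles. The $\Pi_1^b$-formulas are defined dually, and a \emph{$\Sigma_1^0$-formula} has the form $(\exists w)\varphi$ with $\varphi$ in $\Sigma_1^b$. Besides finitely many open axioms for the operations on words, $\BTFA$ has the following schemes, where word and set parameters are allowed.
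\begin{itemize}
\item \emph{Induction on notation}: for $\varphi$ in $\Sigma_1^b$, if $\varphi$ holds for the empty word and $\varphi(u)$ always implies $\varphi(u0)\wedge\varphi(u1)$, then $(\forall u)\varphi(u)$.
\item \emph{Collection}: for bounded $\theta$, if every $u$ with $|u|\leq n$ has a $w$ with $\theta(u,w)$, then there is $m\in\Nt$ such that every such $u$ has such a $w$ with $|w|\leq m$.
\item \emph{Comprehension}: a $\Sigma_1^0$-formula whose negation is equivalent to a $\Sigma_1^0$-formula defines a set.
\end{itemize}
Functions are given by their graphs, so a total function with a $\Sigma_1^0$-graph exists by comprehension. We use the following standard facts about Buss's $S_2^1$ relative to oracles, which hold in $\BTFA$ (see \cite{buss,kraj,ground}).
\begin{itemize}
\item[(F1)] Polynomial time functions with sets as oracles can be introduced and used in $\Sigma_1^b$-formulas. Induction along $\Nt$ holds for $\Sigma_1^b$-formulas.
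\item[(F2)] The $\Sigma_1^b$-formulas are closed under $(\forall i<n)$ for $n\in\Nt$. If $(\forall i<n)(\exists w)\varphi(i,w)$ with $\varphi$ in $\Sigma_1^b$, there is a list of witnesses $(w_i)_{i<n}$.
\item[(F3)] For $\varphi$ in $\Sigma_1^b$ and $n\in\Nt$, there is a word $s$ of length $n$ such that $s(i)=1\leftrightarrow\varphi(i)$ for all $i<n$.
\end{itemize}
In (F2), one first bounds the witnesses by collection. For (F3), one maximises the number of ones in a word that has ones only at positions satisfying $\varphi$.

\subsubsection{Some axioms}
A \emph{binary sequence} $\beta$ is a subset of $\Nt$, and $\overline{\beta}n$ is the word formed by its first $n$ bits. A \emph{tree} is a collection of words closed under initial segments; it is \emph{infinite} if it has words of every length. A \emph{path} is a binary sequence with all its initial segments in the tree. By comprehension, one may equally represent a path by the set of these initial segments.

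\begin{princ}[$\WKL$]
Every set that is an infinite tree has a path.
\end{princ}
\begin{princ}[$\PWKL$]
Every infinite tree defined by a $\Pi_1^b$-formula has a path.
\end{princ}
\begin{princ}[$\EXP$]
For every $n\in\Nt$, there is a word of length $2^n$.
\end{princ}
The number $2^n$ always exists in binary; $\EXP$ says that it is also a tally number. Given a word of length $2^{n+1}$, a quantifier over the words of length at most $n$ can be evaluated in polynomial time. Hence $\BTFA+\EXP$ proves that every bounded formula defines a set, and in particular that $\WKL\rightarrow\PWKL$.

\subsubsection{Some definitions}
We follow \cite{ground}. A \emph{real} is a function $\alpha:\Nt\rightarrow\D$ with $|\alpha(n)-\alpha(m)|\leq2^{-n}$ for $n\leq m$. A word $u$ and a binary sequence $\beta$ denote the numbers $0.u$ and $0.\beta$ in $[0,1]$. We write $B(x,n)$ for the open interval with centre $x$ and radius $2^{-n}$, and $(x',n')<(x,n)$ for $|x-x'|+2^{-n'}<2^{-n}$.

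\begin{defi}\label{code}
A \emph{code} is a $\Sigma_1^0$-relation $(x,n)\Phi(y,k)$, for $x,y\in\D$ and $n,k\in\Nt$, given by the set of its instances together with their witnesses, such that:
\begin{itemize}
\item $(x,n)\Phi(y,k)$ and $(x,n)\Phi(y',k')$ imply $|y-y'|\leq2^{-k}+2^{-k'}$,
\item $(x,n)\Phi(y,k)$ and $(x',n')<(x,n)$ imply $(x',n')\Phi(y,k)$,
\item $(x,n)\Phi(y,k)$ and $(y,k)<(y',k')$ imply $(x,n)\Phi(y',k')$.
\end{itemize}
A real $\alpha$ is in the \emph{domain} if for every $k$ there is an instance $(x,n)\Phi(y,k)$ with $\alpha\in B(x,n)$. A \emph{continuous function} $f$ on $[0,1]$ is a code whose domain includes $[0,1]$.
\end{defi}
By \cite{ground}, $\BTFA$ proves that the value $f(\alpha)$ exists. It is the real satisfying $|f(\alpha)-y|\leq2^{-k}$ for all instances as in the definition of the domain.

\begin{defi}
Let $f$ be a continuous function on $[0,1]$.
\begin{itemize}
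\item $f$ is \emph{bounded} if $|f|\leq2^n$ on $[0,1]$ for some $n\in\Nt$.
\item $f$ is \emph{uniformly continuous} if for every $k\in\Nt$ there is $n\in\Nt$ such that $|\alpha-\beta|<2^{-n}$ implies $|f(\alpha)-f(\beta)|\leq2^{-k}$. A function $h:\Nt\rightarrow\Nt$ that yields such an $n$ from $k$ is a \emph{modulus}.
\item $f$ is \emph{approximable} if for every $k\in\Nt$ there is a polynomial $P$ with $|f-P|\leq2^{-k}$ on $[0,1]$.
\end{itemize}
\end{defi}
As in \cite{ground}, a polynomial has tally degree and is given by its real coefficients. By (F2) we can round the coefficients, so approximability is unchanged if we require them to be rational.

\subsubsection{On the failure of exponentiation}\label{sfail}
Assume $\neg\EXP$. Fix $a\in\Nt$ such that $2^a$ is not a tally number, and consider
\[
L:=\{i\in\Nt:2^i\text{ is a tally number}\}.
\]
This collection is closed downwards and all its elements are below $a$. It is not a set. Every tally number is at most $2^i$ for some $i\in L$. Thus $n\mapsto\lceil\log_2n\rceil$ acts as a height function which divides all of $\Nt$ into fewer than $a$ bounded pieces.

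\smallskip

The next lemma says that one word answers a $\Sigma_1^b$-question at all heights. It is a feasible version of the coding lemma of Chong and Mourad (\cite{chong}), which plays a similar role for the failure of $\Sigma_1^0$-induction in \cite{iso}.

\begin{lem}[$\BTFA+\neg\EXP$]\label{coding}
Let $\varphi(n_1,\dots,n_r)$ be a $\Sigma_1^b$-formula with tally arguments. There is a word $s$ of length $a^r$, read as an $r$-dimensional array, such that
\begin{equation}\label{agree}
s(i_1,\dots,i_r)=1\leftrightarrow\varphi(2^{i_1},\dots,2^{i_r})
\end{equation}
for all $i_1,\dots,i_r\in L$.
\end{lem}
\begin{proof}
Let $\theta(s,t)$ say that \eqref{agree} fails for some tuple with $2^{i_1},\dots,2^{i_r}\leq t$, where $t\in\Nt$. This formula is bounded, and it persists when $t$ increases. If the lemma is false, then every $s$ of length $a^r$ satisfies $\theta(s,t)$ for some $t$. By collection, a single $t$ works for all such $s$. However, (F3) provides an $s$ that satisfies \eqref{agree} for all tuples with $2^{i_1},\dots,2^{i_r}\leq t$, a contradiction.
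\end{proof}

\section{Equivalences involving weak K\"onig's lemma}\label{swkl}
We show that the second implication in \eqref{gap} reverses.

\smallskip

First of all, we isolate the compactness principle that is needed. In the application, $C(u,k)$ says that a function is certified to vary little near $0.u$, while $V(u,k)$ says that it is certified to vary a lot there. The words that do not satisfy $C$ are out of reach of $\WKL$, but those that satisfy $V$ come with witnesses that a path can carry.

\begin{thm}[$\BTFA+\WKL$]\label{crux}
Let $C(u,k)$ and $V(u,k)$ be $\Sigma_1^0$-formulas, for words $u$ and $k\in\Nt$, with the following properties.
\begin{enumerate}
\item If $V(u,k)$, $u'\subseteq u$, and $k\leq k'$, then $V(u',k')$.
\item The formulas $C(u,k)$ and $V(u,k)$ never both hold.
\item For every binary sequence $\beta$ and every $k$, there is $n$ with $C(\overline{\beta}n,k)$.
\end{enumerate}
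Then there is $h:\Nt\rightarrow\Nt$ such that $V(u,k)$ implies $|u|<h(k)$.
\end{thm}
\begin{proof}
Write the two formulas as $(\exists w)C_0(u,k,w)$ and $(\exists w)V_0(u,k,w)$, where $C_0$ and $V_0$ are decidable in polynomial time relative to the parameters. We distinguish the cases $\EXP$ and $\neg\EXP$.

\smallskip

First of all, assume $\EXP$. Let $T_k$ consist of all $u$ such that $C_0(u',k,w)$ fails whenever $u'\subseteq u$ and $|w|\leq|u|$. This is a tree, and it is a set by $\EXP$. It has no path by (c), so $\WKL$ yields an $n$ such that $T_k$ has no word of length $n$. The latter is a bounded property of $(k,n)$ and hence defines a set. Let $h(k)$ be the least such $n$. Every word of length at least $h(k)$ has an initial segment $u'$ with $C(u',k)$. By (a) and (b), no such word satisfies $V(\cdot,k)$.

\smallskip

Secondly, assume $\neg\EXP$ and let $a$ and $L$ be as in Section \ref{sfail}. Apply Lemma~\ref{coding} to
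\[
\varphi(k,n,m)\equiv(\exists u,w)\big(|u|=n\wedge|w|\leq m\wedge V_0(u,k,w)\big)
\]
to obtain a word $s$. We identify the triples $e=(i,j,l)$ of numbers below $a$ with the numbers below $a^3$. The \emph{$e$-th column} of a word or binary sequence $\tau$ consists of the bits $\tau(a^3n+e)$ for $n=0,1,\dots$. Call $e=(i,j,l)$ \emph{active at length $r$} if
\[
s(e)=1\quad\text{and}\quad a^3(2^i+2^j+2^l+1)\leq r.
\]
Let $T$ consist of the words $\tau$ such that, for every $e=(i,j,l)$ active at length $|\tau|$, the first $2^j+2^l+1$ bits of the $e$-th column of $\tau$ have the form
\begin{equation}\label{column}
u\,w\,1\,0\cdots0\qquad\text{with }|u|=2^j\text{ and }V_0(u,2^i,w).
\end{equation}
Membership is decidable in polynomial time, so $T$ is a set, and it is closed under initial segments. To see that $T$ is infinite, fix $r\in\Nt$. If $(i,j,l)$ is active at length $r$, then $i,j,l\in L$, so $\varphi(2^i,2^j,2^l)$ holds by the choice of $s$. By (F2), there is a list of witnesses $(u,w)$ for all the active triples. Writing these into their columns and padding with zeros gives a word of length $r$ in $T$.

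\smallskip

Thirdly, use $\WKL$ to obtain a path $\gamma$ in $T$, and let $\gamma_e$ be its $e$-th column. Each $\gamma_e$ with $e<a^3$ is a binary sequence, \emph{whether or not $e$ ever becomes active}. Consider the $\Sigma_1^b$-formula
\[
\psi(k,t)\equiv(\forall e<a^3)(\exists n\leq t)(\exists w)\big(|w|\leq t\wedge C_0(\overline{\gamma_e}\,n,k,w)\big).
\]
By (c) and collection, for every $k$ there is $t\in\Nt$ with $\psi(k,t)$, and then the same holds for all larger $t$. We claim that for $i,j\in L$,
\begin{equation}\label{claim}
\psi(2^i,2^j)\rightarrow(\forall u)\big(|u|=2^j\rightarrow\neg V(u,2^i)\big).
\end{equation}
Indeed, suppose that some word of length $2^j$ satisfies $V(\cdot,2^i)$. Then $\varphi(2^i,2^j,2^l)$ holds for some $l\in L$. Hence $e=(i,j,l)$ satisfies $s(e)=1$ and is active at all sufficiently large lengths. By \eqref{column}, we have $V(\overline{\gamma_e}\,2^j,2^i)$. On the other hand, $\psi(2^i,2^j)$ yields $n\leq2^j$ with $C(\overline{\gamma_e}\,n,2^i)$. This contradicts (a) and (b), and \eqref{claim} follows.

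\smallskip

Finally, apply Lemma \ref{coding} to $\psi$ to obtain a word $s'$. Given $k\in\Nt$, let $i\in L$ be least with $k\leq2^i$. Some $j'\in L$ satisfies $\psi(2^i,2^{j'})$, and hence $s'(i,j')=1$. The least $j$ with $s'(i,j)=1$ is at most $j'$, so it belongs to $L$ and satisfies $\psi(2^i,2^j)$. Put $h(k):=2^j$. This function is total and its graph is decidable in polynomial time from $s'$, so it exists. It is as required by (a) and \eqref{claim}.
\end{proof}

Secondly, we need a counterexample in case $\WKL$ fails. That $\UC$ implies $\WKL$ is due to Fernandes and Ferreira (\cite{basic}); we include a proof that also covers boundedness. The function below is a continuous relative of the functions $2^{-H(x)}$ in \cite{sanders}. It grows like $2^{H(x)}$, where $H(x)$ is the height at which $x$ leaves a tree.

\begin{lem}[$\BTFA+\neg\WKL$]\label{unb}
There is an unbounded continuous function on $[0,1]$.
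\end{lem}
\begin{proof}
Let the set $T$ be an infinite tree with no path. Assign the interval $[0,1]$ to the empty word, and let $I_{u0}$ and $I_{u1}$ be the first and last quarter of $I_u$. Put
\[
t_u(x):=\max\big(0,1-4^{|u|+1}d(x,I_u)\big)\quad\text{and}\quad J_u:=\{x:t_u(x)>0\}.
\]
Then $J_v\subseteq J_u$ for $u\subseteq v$. For $x\in\D$, let $u(x,n)$ be the word of length $n$ obtained by comparing $x$ with the midpoint of the current interval $n$ times. Every other $v$ of length $n$ satisfies $d(x,I_v)\geq4^{-n}$. Hence, for $m\geq2n+2$ and $|v|=n$, the interval $B(x,m)$ can meet $J_v$ only if $v=u(x,n)$. It follows that
\[\textstyle
f_n(x):=\sum_{u\in T,\,|u|<n}2^{|u|}t_u(x)
\]
has at most one non-zero term for each length and is computable in polynomial time. It has Lipschitz constant at most $\sum_{j<n}2^j4^{j+1}\leq8^n$.

\smallskip

Call $(x,m)$ \emph{$n$-free} if $m\geq2n+2$ and $B(x,m)$ misses $J_v$ for all $v\in T$ of length $n$. This is decidable in polynomial time, and it implies that $f_{n'}=f_n$ on $B(x,m)$ for all $n'\geq n$. Thus, the following relation satisfies the clauses of Definition \ref{code}:
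\[
(x,m)\Phi(y,k)\equiv(\exists n)\big[(x,m)\text{ is $n$-free}\wedge|f_n(x)-y|+8^n2^{-m}<2^{-k}\big].
\]
Suppose that $\alpha\in[0,1]$ is not in its domain. Then $\alpha$ lies in no $n$-free interval. For $x_n:=\alpha(2n+4)$, the pair $(x_n,2n+2)$ is therefore not $n$-free. So $u_n:=u(x_n,n)$ is in $T$, and $d(\alpha,I_{u_n})<4^{-n}$. Distinct intervals of level $n$ are at least $2\cdot4^{-n}$ apart, whence $u_n\subseteq u_{n'}$ for $n\leq n'$. By comprehension, the words $u_n$ form a path in $T$, a contradiction. So $\Phi$ codes a continuous function on $[0,1]$. Its value at the endpoints of $I_u$ is at least $2^{|u|}$ for $u\in T$, so it is unbounded.
\end{proof}

Thirdly, we obtain item (a) of Theorem \ref{main}.

\begin{thm}[$\BTFA$]\label{uc}
The following are equivalent.
\begin{enumerate}
\item $\WKL$.
\item Every continuous function on $[0,1]$ has a modulus.
\item Every continuous function on $[0,1]$ is uniformly continuous.
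\item Every continuous function on $[0,1]$ is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
For (a)$\rightarrow$(b), let $f$ have code $\Phi$. Let $N_u$ be the closed interval with centre $0.u$ and radius $2^{1-|u|}$; note that $N_v\subseteq N_u$ for $u\subseteq v$. Define
\begin{align*}
C(u,k)&\equiv(\exists x,m,y)\big[(x,m)\Phi(y,k+1)\wedge N_u\subseteq B(x,m)\big],\\
V(u,k)&\equiv(\exists p,q\in\D\cap N_u\cap[0,1])\big[|f(p)-f(q)|>2^{-k}\big].
\end{align*}
Both formulas are $\Sigma_1^0$, as the strict inequality in $V$ holds exactly when two instances of $\Phi$ witness it. Conditions (a) and (b) of Theorem \ref{crux} are immediate, while condition (c) holds because $0.\beta$ is in the domain of $\Phi$. Let $h$ be as provided by that theorem. Any dyadic $p,q\in[0,1]$ with $|p-q|\leq2^{-h(k)}$ lie in some $N_u$ with $|u|=h(k)$, so $|f(p)-f(q)|\leq2^{-k}$. By continuity, the same holds for reals at distance less than $2^{-h(k)}$. Hence $h$ is a modulus.

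\smallskip

The implication (b)$\rightarrow$(c) is trivial. For (c)$\rightarrow$(d), choose $n$ such that $f$ varies by at most $1$ between points at distance at most $2^{-n}$. For each word $u$ of length $n$, some instance of $\Phi$ provides $y\in\D$ with $|f(0.u)-y|\leq1$. Collection bounds the lengths of these $y$, so $f$ is bounded. Finally, (d)$\rightarrow$(a) is Lemma \ref{unb}.
\end{proof}

\section{Equivalences involving exponentiation}\label{sexp}
We prove the conjecture from \cite{survey} on the approximation theorem.

\smallskip

First of all, we need a lower bound on the degree of approximating polynomials. The best error for $|x|$ in degree $d$ is of order $1/d$ by Bernstein's work (\cite{bern}), and the resulting obstacle to efficient approximation is known in complexity theory (see \cite{ko}). What matters here is a proof in $\BTFA$. The following weaker bound has one, as it reduces to a finite difference of the sign function.

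\begin{lem}[$\BTFA$]\label{lower}
Let $P$ be a polynomial with rational coefficients and degree at most $m$, where $1\leq m\in\Nt$. If $\eps$ is rational and $\big|P(x)-|x-\frac12|\big|\leq\eps$ on $[0,1]$, then $\eps\geq\frac{1}{16m^2}$.
\end{lem}
\begin{proof}
Put $\delta:=\frac{1}{4m}$ and
\[
S(t):=\frac{P(\frac12+t\delta)+P(\frac12-t\delta)-2P(\frac12)}{t}.
\]
This is an odd polynomial of degree less than $2m-1$. For $t=1,3,\dots,2m-1$, the hypothesis yields $|S(t)-2\delta|\leq4\eps$. The difference of order $2m-1$ of $S$, with step $2$, vanishes:
\[\textstyle
\sum_{i=0}^{2m-1}(-1)^i\binom{2m-1}{i}S(2m-1-2i)=0.
\]
Since $S$ is odd, the terms for $i$ and $2m-1-i$ are equal. So the sum over $i<m$ vanishes too. Pascal's rule gives $\sum_{i<m}(-1)^i\binom{2m-1}{i}=(-1)^{m-1}\binom{2m-2}{m-1}$, and therefore
\[\textstyle
2\delta\binom{2m-2}{m-1}\leq4\eps\sum_{i<m}\binom{2m-1}{i}\leq4\eps m\binom{2m-1}{m-1}\leq8\eps m\binom{2m-2}{m-1}.
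\]
Thus $\eps\geq\frac{\delta}{4m}=\frac{1}{16m^2}$.

\smallskip

As to the formalisation, all sums have tally length. The coefficients of $S$, those of its $r$-th difference, and the binomial coefficients are computable in polynomial time from $P$ and the tally numbers involved. That each difference lowers the degree, and the binomial formula for the $r$-th difference at the integers of absolute value at most a given tally number, are proved by induction on $r$. The induction formulas are decidable in polynomial time, so (F1) applies. The same goes for the estimates on binomial coefficients.
\end{proof}

Secondly, we have the following equivalences. The proof of (a)$\rightarrow$(b) is Bernstein's argument, formalised as in \cite[Theorem 2.1]{sanders} but with rational data throughout.

\begin{thm}[$\BTFA$]\label{wat}
The following are equivalent.
\begin{enumerate}
\item $\EXP$.
\item Every uniformly continuous function on $[0,1]$ is approximable.
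\item Every continuous function on $[0,1]$ with a modulus is approximable.
\item The function $|x-\frac12|$ is approximable on $[0,1]$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (b)$\rightarrow$(c)$\rightarrow$(d) are immediate. Assume (d) and fix $k\in\Nt$. By Lemma \ref{lower} for $\eps=2^{-k}$, there is $m\in\Nt$ with $2^k\leq16m^2$. Tally numbers are closed under multiplication and downwards, so $2^k$ is one, and (a) follows.

\smallskip

For (a)$\rightarrow$(b), fix $k$ and put $\eps:=2^{-k-4}$. Choose $N\geq1$ such that $f$ varies by at most $\eps$ between points at distance at most $2^{-N}$. By $\EXP$, the number $n:=4^N$ is tally. Applying (F2) to the code of $f$, we get a list $c_0,\dots,c_n\in\D$ with $|c_i-f(i/n)|\leq\eps$. Then $|c_i-c_j|\leq3\eps$ for $|i-j|\leq2^N$. By induction in steps of $2^N$, for all $i,j\leq n$,
\begin{equation}\label{osc}
|c_i-c_j|\leq3\eps\big(1+|i-j|/2^N\big)\leq3\eps\big(2+(i-j)^2/n\big).
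\end{equation}
Define $P(x):=\sum_{i\leq n}c_ip_i(x)$, where $p_i(x):=\binom{n}{i}x^i(1-x)^{n-i}$. For dyadic $x\in[0,1]$, the $p_i(x)$ are non-negative, and (F1) proves the identities
\[\textstyle
\sum_ip_i(x)=1,\qquad\sum_i(i-nx)p_i(x)=0,\qquad\sum_i(i-nx)^2p_i(x)=nx(1-x).
\]
Take $j\leq n$ with $|nx-j|\leq1$. Then $\sum_i(i-j)^2p_i(x)\leq\frac n4+1\leq n$, so \eqref{osc} gives $|P(x)-c_j|\leq9\eps$. Since $|f(x)-c_j|\leq2\eps$, we have $|P(x)-f(x)|\leq11\eps<2^{-k}$. By continuity, $|P-f|\leq2^{-k}$ on all of $[0,1]$.
\end{proof}

Finally, the unrestricted theorem splits into two parts, which completes item (b) of Theorem \ref{main}.

\begin{cor}[$\BTFA$]\label{split}
Every continuous function on $[0,1]$ is approximable if and only if $\WKL+\EXP$ holds.
\end{cor}
\begin{proof}
The reverse direction follows from Theorems \ref{uc} and \ref{wat}. For the forward direction, $\EXP$ follows from Theorem \ref{wat}. Approximable functions are bounded, so $\WKL$ follows from Theorem \ref{uc}.
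\end{proof}

\section{Separating weak K\"onig's lemma from the Heine-Borel theorem}\label{ssep}
We show that the first implication in \eqref{gap} does not reverse. The idea is that an $\NP$-oracle suffices to find long words in a tree that is a set, but not in a $\Pi_1^b$-tree. The use of oracles and of cuts in nonstandard models is standard in bounded arithmetic (see \cite{kraj}).

\smallskip

First of all, we construct a finite oracle by the method of Baker, Gill, and Solovay (\cite{bgs}). For a set of words $A$, let $A'$ be the set of all $\langle e,x,1^r\rangle$ such that the nondeterministic machine $e$ with oracle $A$ accepts $x$ within $r$ steps. A \emph{program} is a deterministic oracle machine without input, coded as a word in a standard way.

\begin{lem}\label{oracle}
Let $a$ be a sufficiently large natural number and put $K:=\lfloor\log_2a\rfloor$ and $R:=a^{K^2}$. There are a finite set $A$ and words $h_1,\dots,h_K$ with $|h_k|=a^k$ such that the following hold for $1\leq k\leq K$.
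\begin{enumerate}
\item A word $x$ of length $a^k$ equals $h_k$ if and only if $\langle x,y\rangle\notin A$ for all $y$ of length $a^k$.
\item No program of length at most $a^k/2$ with oracle $A'$ outputs $h_k$ within $R$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
The pairs $\langle x,y\rangle$ with $|x|=|y|=a^k$ are the \emph{cells} of the $k$-th matrix, and $x$ is the \emph{row} of such a cell. Only cells will belong to $A$. We assign truth values to the cells in stages $k=1,\dots,K$. When stage $k$ begins, the earlier matrices are completely assigned.

\smallskip

At stage $k$, run each program of length at most $a^k/2$ for $R$ steps, and answer its queries to $A'$ as follows. If some completion of the current assignment makes the query true, answer `yes' and assign accordingly the at most $R$ cells read along one accepting computation. Otherwise answer `no'. These answers are correct for every completion of the resulting assignment.

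\smallskip

The runs in stages $1,\dots,k$ assign at most $K\cdot2^{a^k/2+1}R^2$ cells, and those in stage $k$ produce at most $2^{a^k/2+1}$ outputs. Since $\log_2R\leq(\log_2a)^3$, the sum of these numbers is below $2^{a^k}$ for large $a$. So the $k$-th matrix has a row $h_k$ that is not one of the outputs and has no assigned cell. Moreover, each of its rows still has an unassigned cell. Keep the cells in row $h_k$ out of $A$, and put all other unassigned cells of this matrix into $A$. Then (a) and (b) hold for $k$.
\end{proof}

Secondly, we turn this oracle into a model, which gives item (c) of Theorem \ref{main}.

\begin{thm}\label{model}
There is a model of $\BTFA+\WKL+\neg\PWKL$.
\end{thm}
\begin{proof}
Let $\NN$ be a proper elementary extension of the standard model of arithmetic, viewed as a structure of words. Fix a nonstandard number $a$, and take $K,R,A,h_1,\dots,h_K$ from Lemma \ref{oracle} inside $\NN$. Put $t:=a^K$, so that $t^m<R$ for all standard $m$. All computations below take place in $\NN$. The first-order part of our model is
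\[
M:=\{x\in\NN:|x|\leq a^k\text{ for some standard }k\}.
\]
It is closed under the word operations, and its lengths form a cut below $t$. By \emph{overspill}, a property definable in $\NN$ that holds for all lengths in this cut also holds for some $b\leq t$ beyond the cut.

\smallskip

Call a word $\tau\in\NN$ \emph{easy} if some standard polynomial time machine with oracle $A'$ outputs $\tau$ on input $(p,1^t)$, for some $p\in M$. The easy words include those of $M$ and are closed under standard polynomial time functions with oracle $A'$. They include $1^b$ for each $b\leq t$, since the binary notation of $b$ is in $M$. An \emph{easy $\NP$-predicate} is one accepted by a standard nondeterministic polynomial time machine with oracle $A$ and a fixed easy word as extra input. Define
\[
\mathcal S:=\{X\subseteq M:X\text{ and }M\setminus X\text{ are restrictions to $M$ of easy $\NP$-predicates}\}.
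\]
Note that $A\cap M\in\mathcal S$. We show that $(M,\mathcal S)$ is as required.

\smallskip

\emph{Induction and collection.} Each set in $\mathcal S$ is the restriction of a set definable in $\NN$. Hence each bounded formula over $(M,\mathcal S)$ agrees on $M$ with a formula over $\NN$. Induction on notation is therefore inherited from $\NN$. Now assume the hypothesis of an instance of collection. In $\NN$, every length beyond the cut bounds the required witnesses. The least such bound exists in $\NN$ and must then belong to the cut.

\smallskip

\emph{Comprehension.} Each $\Sigma_1^b$-formula $\varphi$ over $(M,\mathcal S)$ agrees on $M$ with an easy $\NP$-predicate $\varphi^*$. Indeed, one guesses the existential witness and evaluates the matrix, answering each membership question by guessing an accepting computation for the set or for its complement. Now let $\varphi,\psi$ be $\Sigma_1^b$-formulas such that $(\exists y)\varphi(x,y)$ and $(\exists z)\psi(x,z)$ define complementary subsets of $M$. For every $b$ in the cut, there are no $x,y,z$ of length at most $b$ with $\varphi^*(x,y)\wedge\psi^*(x,z)$. By overspill, this also holds for some $b\leq t$ beyond the cut. The easy $\NP$-predicates
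\[
(\exists y)\big(|y|\leq b\wedge\varphi^*(x,y)\big)\quad\text{and}\quad(\exists z)\big(|z|\leq b\wedge\psi^*(x,z)\big)
\]
are then disjoint on $M$ and include the two given subsets. So they define exactly these subsets on $M$, and both subsets are in $\mathcal S$.

\smallskip

\emph{Weak K\"onig's lemma.} Let $T\in\mathcal S$ be an infinite tree, given by the easy $\NP$-predicate $T^*$. For each $b$ in the cut, there is a word of length $b$ all of whose initial segments satisfy $T^*$. By overspill, there is such a word for some $b\leq t$ beyond the cut. This property of words is an easy $\NP$-predicate, so prefix search with oracle $A'$ finds such a word $\tau$ in polynomial time. Thus $\tau$ is easy, and its restriction to the cut is a path in $T$ that belongs to $\mathcal S$.

\smallskip

\emph{Failure of $\PWKL$.} Divide a word $u$ into consecutive segments of lengths $a,a^2,a^3,\dots$, with a possibly incomplete last segment. Let $U(u)$ say that $\langle x,y\rangle\notin A$ for each complete segment $x$ of $u$ and each $y$ with $|y|=|x|$. This is a $\Pi_1^b$-condition with parameters $1^a$ and $A\cap M$, and it defines a tree. By Lemma \ref{oracle}(a), the tree is infinite in $M$ and its only possible path is $h_1h_2h_3\cdots$.

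Suppose that this path is in $\mathcal S$. It is then given by an easy $\NP$-predicate, whose easy word is computed from some $p\in M$. For standard $k$, a program with oracle $A'$ can compute this easy word and then obtain $h_k$ with one query for each bit. The program takes at most $t^m<R$ steps for some standard $m$. It consists of $p$, the numbers $a$ and $k$ in binary, and a fixed standard piece of code. For large enough standard $k$, its length is therefore below $a^k/2$, contradicting Lemma \ref{oracle}(b).
\end{proof}

Thirdly, we compare the three theorems from the introduction. The \emph{Heine-Borel theorem} of \cite{basic} states that if a $\Sigma_1^0$-collection of intervals $B(x,n)$ covers $[0,1]$, then there is $m\in\Nt$ such that the intervals whose codes and witnesses have length at most $m$ already cover $[0,1]$. It is shown there to be equivalent to $\PWKL$ over $\BTFA$.

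\begin{cor}
Over $\BTFA$, the approximation theorem for all continuous functions implies the Heine-Borel theorem, which implies $\UC$. Neither implication reverses.
\end{cor}
\begin{proof}
By Corollary \ref{split}, the equivalence just quoted, and Theorem \ref{uc}, the three statements are equivalent to $\WKL+\EXP$, $\PWKL$, and $\WKL$ respectively. This gives the implications, and the second is strict by Theorem \ref{model}. For the first, equip the above $M$ with the restrictions of \emph{all} sets definable in $\NN$. The same overspill arguments show that this is a model of $\BTFA+\PWKL$. It does not satisfy $\EXP$, as it contains no word of length $2^a$.
\end{proof}

Finally, we indicate the scope of these results.

\begin{rem}
The tree in Theorem \ref{model} is defined from a set parameter, as the axioms of $\BTFA$ and the scheme $\PWKL$ permit. This is why no hypothesis about unrelativised complexity classes is needed; we make no claim about the scheme without set parameters. Similarly, Theorem \ref{wat} concerns polynomials given by their coefficients, as is usual in feasible analysis, and not succinct representations such as arithmetic circuits.
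\end{rem}

\begin{thebibliography}{99}

\bibitem{bgs} T.~Baker, J.~Gill, and R.~Solovay, \emph{Relativizations of the P\,=?\,NP question}, SIAM J. Comput. \textbf{4} (1975), 431--442.

\bibitem{bern} S.~Bernstein, \emph{Sur la meilleure approximation de $|x|$ par des polynomes de degr\'es donn\'es}, Acta Math. \textbf{37} (1914), 1--57.

\bibitem{buss} S.~R. Buss, \emph{Bounded Arithmetic}, Bibliopolis, Naples, 1986.

\bibitem{chong} C.~T. Chong and K.~J. Mourad, \emph{The degree of a $\Sigma_n$ cut}, Ann. Pure Appl. Logic \textbf{48} (1990), 227--235.

\bibitem{ground} A.~M. Fernandes and F.~Ferreira, \emph{Groundwork for weak analysis}, J. Symbolic Logic \textbf{67} (2002), 557--578.

\bibitem{basic} A.~M. Fernandes and F.~Ferreira, \emph{Basic applications of weak K\"onig's lemma in feasible analysis}, Reverse Mathematics 2001, Lecture Notes in Logic 21, ASL, 2005, 175--188.

\bibitem{survey} A.~M. Fernandes, F.~Ferreira, and G.~Ferreira, \emph{Analysis in weak systems}, Logic and Computation: Essays in Honour of Am\'ilcar Sernadas, College Publications, 2017.

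\bibitem{fer} F.~Ferreira, \emph{A feasible theory for analysis}, J. Symbolic Logic \textbf{59} (1994), 1001--1011.

\bibitem{iso} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong, and K.~Yokoyama, \emph{An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion}, arXiv:2112.10876.

\bibitem{ko} K.-I. Ko, \emph{Complexity Theory of Real Functions}, Birkh\"auser, 1991.

\bibitem{kraj} J.~Kraj\'i\v{c}ek, \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}, Cambridge University Press, 1995.

\bibitem{sanders} S.~Sanders, \emph{Approximation theorems throughout Reverse Mathematics}, arXiv:2311.11036 (2023).

\bibitem{simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}
\end{document}
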